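\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\good}{\mathcal{G}}

\title{Self-Balancing for Online Matching of Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vertex weighted online matching with reusable resources when every resource has its own deterministic usage duration. If each resource has at least $c$ units, the best deterministic algorithms are $\left(1-1/e-\Theta(1/c)\right)$ competitive, and to our knowledge no randomized algorithm was known to approach the upper bound $1-1/e$ at a faster rate. We give a randomized algorithm that is $\left(1-1/e-O(\log^2 c/c^2)\right)$ competitive against the LP relaxation, for arbitrary rewards, durations and horizons. It rounds a fractional allocation with a self-balancing walk and uses a separate bidding rule to fill the last few units of each resource.

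We also settle two questions about reranking raised by \citet{udwani}. Reranking on Return has competitive ratio exactly $1/2$ for equal rewards, and Fluid Reranking, which was conjectured to beat greedy under stochastic usage, does not. Whether $1-1/e$ is attainable with unit inventory and unequal durations remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A rental platform assigns each customer to a compatible resource without knowing who will come next. The assigned unit comes back later, and different resources are held for different lengths of time. When inventory is plentiful, reuse does not make this problem harder: the optimal competitive ratio tends to $1-1/e$, as it does in classic online matching. This paper asks how much is lost when inventory is finite.

We first define online matching with reusable resources (OMR). Each resource $i\in I$ has $c_i$ units, a reward $r_i>0$ and a usage duration $d_i>0$, all known in advance. Arrivals $t=1,\dots,T$ occur at times $a(1)\le\dots\le a(T)$. Arrival $t$ reveals its edges $(i,t)\in E$ and must at once be matched to a free unit of a neighbor or left unmatched. A unit of $i$ matched to arrival $s$ earns $r_i$ and is busy for every later arrival $t$ with $a(t)\le a(s)+d_i$. The instance is chosen by an adversary who does not see the algorithm's random choices. An algorithm is $\rho$ competitive if, on every instance, its expected reward is at least $\rho$ times the offline optimum.

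\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $c\ge2$, a randomized algorithm for OMR has competitive ratio at least
\[
1-\frac1e-\frac{C\ln^2 c}{c^2}
\]
on instances with $\min_i c_i\ge c$. The guarantee holds against the LP relaxation of the offline problem.
\end{theorem}

\noindent\textbf{Upper bounds.} If the durations exceed the horizon, OMR becomes online $b$-matching. There no randomized algorithm beats $1-1/e$ \citep{kvv,msvv}, and no deterministic algorithm beats
\[
1-\Big(1+\frac1c\Big)^{-c}=1-\frac1e-\frac1{2ec}+O(c^{-2})
\]
\citep{pruhs}. Up to logarithmic factors, Theorem~\ref{thm:main} therefore squares the smallest loss that a deterministic algorithm can achieve.

\medskip
\noindent\textbf{What is not proved.} The central open question for OMR is whether $1-1/e$ can be attained with unit inventory and unequal or stochastic durations. We do not resolve it. Theorem~\ref{thm:main} is a statement about the rate in $c$. Our constant $C$ is very large, so the theorem gives nothing for the small inventories seen in practice. It concerns deterministic durations, and we make no claim about running time. Our results for unit inventory are negative: Section~\ref{sec:rerank} rules out two algorithms that were proposed as candidates for beating greedy.

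\subsection{Previous Work}

\citet{gong} showed that greedy is $1/2$ competitive for reusable resources, even with stochastic durations and customer choice. For deterministic durations, \citet{feng} showed that inventory balancing is $\left(1-1/e-O(1/c)\right)$ competitive. That is the guarantee we improve. \citet{giu} obtained $1-1/e$ for arbitrary usage distributions in the limit of large inventory. The optimal guarantee of deterministic algorithms is the subject of recent work by \citet{chowdhury}.

For unit inventory and a common duration, \citet{udwani} introduced Periodic Reranking and proved a ratio of $0.589$; see also \citet{delong}. \citet{cheng} recently reached $1-1/e$ in that setting. Unequal durations were listed as an open case in the survey of \citet{survey}. \citet{bei} then beat $1/2$ for resource-dependent stochastic durations, with ratio $0.5119$ for equal rewards and $0.500034$ for general rewards.

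Our algorithm combines several known ideas. The exponential prices and the primal-dual accounting come from \citet{msvv} and \citet{bjn}. The rounding adapts the self-balancing walk of \citet{als} to choices between two resources, as in the carpool problem of \citet{ajtai}. Its analysis uses a recursion on moment generating functions of the kind found in \citet{kernel}. Sharper bounds for online vector balancing are due to \citet{krr}. Letting an algorithm consult the probabilities of its own states is standard in stochastic matching, and \citet{dickerson} do so for reusable resources. The new ingredients are the rule for filling the last units and the proof that rounding errors do not accumulate across repeated uses.

\subsection{Significance of Unequal Durations}

Analyses of Ranking and its relatives \citep{kvv,agkm,djk,cheng} rely on a monotonicity property: adding a resource can only make the other resources more available. With a common duration this property holds within any window of that length, because no unit is used twice in the window. With unequal durations it fails.

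\begin{example}
Take two resources with one unit each and durations $d_1=2$, $d_2=1$. Arrivals at times $0$, $0.6$ and $1.2$ all have an edge to resource 2, and the first also has an edge to resource 1. Without resource 1, resource 2 serves the first arrival and is free for the third. If resource 1 serves the first arrival, resource 2 serves the second and is busy at the third. All of this happens during one use of resource 1.
\end{example}

Our analysis uses no comparison of this kind. It needs only that the rounding tracks a fractional allocation closely on every interval of arrivals.

\section{The Self-Balancing Algorithm}\label{sec:alg}

Set
\[
\ell=96\ln c,\qquad K=\lceil2\ell\rceil+4,\qquad D=10^5K,\qquad \varepsilon=\tfrac1{100},\qquad \delta=c^{-4}.
\]
We assume $c\ge1000D$. This excludes finitely many values of $c$, for which Theorem~\ref{thm:main} is vacuous once $C$ is large enough. We also assume $c\le c_i<2c$ for all $i$, by splitting larger resources into parts with the same edges, reward and duration. Splitting changes neither the problem nor its LP value. Define
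\[
b_i(y)=1-e^{y/c_i-1},\qquad h_i=\frac{4D}{c_i}\le\frac1{250}.
\]
The \emph{window} of $i$ at $t$ is $W_i(t)=\{s\le t: a(t)-a(s)\le d_i\}$, and $W_i^-(t)=W_i(t)\setminus\{t\}$.

The algorithm offers an arrival to a resource in one of two ways. A \emph{proposal} is made at random, following a fractional allocation $z_t=(z_{it})_{i\in I}$. A \emph{grant} offers the arrival to one resource with certainty. Just before arrival $t$, let $Y_{it}$ be the number of busy units of $i$, and let $M_{it}$ be the number of these that were taken through grants. Put
\[
y_{it}=\E[Y_{it}],\qquad u_{it}=c_i-\sum_{s\in W_i^-(t)}z_{is}.
\]
At arrival $t$, every resource has one of three types, and its type determines its bid.
\begin{enumerate}[(i)]
\item Resource $i$ is \emph{light} if $u_{it}>2D$. Its marginal bid after receiving a fraction $v\in[0,1]$ of the arrival is $p_i(v)=r_i\,b_i(y_{it}+v)$.
\item It is \emph{heavy} if $0\le u_{it}\le2D$ and $\Pr[Y_{it}=c_i]\le\varepsilon$. Its marginal bid is the constant $p_i(v)=r_ih_i$.
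\item Otherwise it is \emph{critical}. It bids $\tau_i=2r_ih_i\Pr[Y_{it}<c_i,\ M_{it}<D]$ for a grant.
\end{enumerate}
All probabilities refer to the algorithm's own random choices on the arrivals before $t$. They can be computed online, since these choices have finitely many outcomes. Types, bids and the vectors $z_t$ are therefore deterministic functions of the input. Below, $\one_i$ is the unit vector of resource $i$.

\begin{algorithm}[ht]
\SetAlgoNoLine
Set the error vector $w=0\in\mathbb{R}^I$, and let $z_t=0$ unless assigned below\;
\For{every arrival $t$ that has a neighbor}{
Compute the types and bids of the neighbors of $t$\;
\eIf{some critical neighbor has $\tau_i\ge p_j(0)$ for all non-critical neighbors $j$}{
Grant $t$ to a critical neighbor $i$ with the largest bid: match them if $Y_{it}<c_i$ and $M_{it}<D$\;
}{
Let $z_t$ be a probability vector on the non-critical neighbors that maximizes $\sum_i\int_0^{z_{it}}p_i(v)\,dv$\;
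Draw $i$ and $j$ independently from $z_t$ and set $q=\frac12-\frac{w_i-w_j}{2\ell}$\;
\eIf{$0\le q\le1$}{
Let $k=i$ with probability $q$ and $k=j$ otherwise\;
Propose $t$ to $k$: match them if $Y_{kt}<c_k$\;
$w\leftarrow w+\one_k-z_t$\;
}{
Leave $t$ unmatched and set $w\leftarrow w+q\one_i+(1-q)\one_j-z_t$\;
}
}
}
\caption{Self-Balancing (SB). Ties are broken by a fixed deterministic rule.}\label{alg:sb}
\end{algorithm}

A proposal to a resource with no free unit is \emph{rejected}. Two invariants follow from the rules:
\begin{equation}\label{eq:inv}
\sum_{s\in W_i(t)}z_{is}\le c_i+1,\qquad\text{and at most $D$ grants are accepted by $i$ in $W_i(t)$.}
\end{equation}
Indeed, the first sum gains a term only when $u_{it}\ge0$, and the second count grows only when $M_{it}<D$.

\subsection{Intuition Behind Balancing and Grants}

The fractional balance algorithm is $(1-1/e)$ competitive. Its deterministic integral version gives a whole arrival to one resource. This misprices each match by about half a unit of inventory and costs order $1/c$. Unbiased rounding removes that error and leaves one of order $\sigma^2/c^2$, where $\sigma^2$ is the variance of the number of busy units. Independent rounding has $\sigma^2\approx c$ and gains nothing. The self-balancing walk keeps the deviation at $O(\log c)$.

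Rounding alone is still not enough. Leaving a safety margin of even one unit costs order $1/c$, so a resource in high demand must end up completely full. Grants achieve this. They are wasteful, because a grant is lost whenever the resource is already full. However, they are used only for the last $O(D)$ units, whose price is $O(D/c)$, so the waste is of second order.

Reuse creates the remaining difficulty. Units taken by grants can block later proposals, and the resulting gaps call for more grants in the next cycle. The cap of $D$ grants stops this growth, but it can leave units idle. We show that this happens only when consecutive cycles of use overlap, and that overlapping cycles leave enough slack in the dual solution to pay for the idle units.

\section{Analysis of Self-Balancing}\label{sec:analysis}

The offline optimum is at most the value of the following program, where $x_{it}=0$ for $(i,t)\notin E$.
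\begin{align*}
\textbf{Primal:}\qquad \max\ &\sum_{(i,t)\in E}r_ix_{it}\\
\text{s.t.}\ &\sum_{s\in W_i(t)}x_{is}\le c_i\quad\forall i,t,\qquad \sum_{i}x_{it}\le1\quad\forall t,\qquad x\ge0.
\end{align*}

\noindent\textbf{Dual certificate.} Suppose that nonnegative numbers $\lambda_t$ and $\theta_{is}$ sum to the expected reward of SB and satisfy
\begin{equation}\label{eq:dual}
c_i\lambda_t+\sum_{s\in W_i(t)}\theta_{is}\ \ge\ \rho\,c_ir_i\qquad\forall(i,t)\in E.
\end{equation}
Then SB earns at least $\rho$ times the LP value. To see this, multiply \eqref{eq:dual} by $x_{it}/c_i$ and sum. The coefficient of $\lambda_t$ is at most one. The arrivals $t$ with $s\in W_i(t)$ all lie in the window of the last such arrival, so the coefficient of $\theta_{is}$ is also at most one.

\medskip
\noindent\textbf{Dual fitting.} Let $\mu_{it}$ be the probability that $t$ is matched to $i$. Define the \emph{payment} $P_{it}$ to be $\tau_i=2r_ih_i\mu_{it}$ if $t$ is granted to $i$, to be $\int_0^{z_{it}}p_i(v)\,dv$ if $z_{it}>0$, and to be zero otherwise. Set
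\[
\lambda_t=\sum_iP_{it},\qquad\theta_{it}=r_i\mu_{it}-P_{it}.
\]
These numbers sum to the expected reward. It remains to verify nonnegativity and \eqref{eq:dual}.

Fix a resource $i$, drop it from the subscripts, and measure rewards and payments in units of $r_i$. For a set $J$ of arrivals, let $z(J)$, $\mu(J)$ and $P(J)$ denote sums over $J$. Let $N(J)$, $R(J)$ and $A(J)$ count the proposals to $i$, the rejected proposals and the accepted grants in $J$. Then
\begin{equation}\label{eq:load}
Y_s=N(W^-(s))-R(W^-(s))+M_s,\qquad M_s=A(W^-(s)),\qquad y_s=\mu(W^-(s)).
\end{equation}
Write $y_s^+=y_s+\mu_s\le c_i$. We call an arrival light, heavy or critical according to the type of $i$ at that arrival.

The first lemma contains all that we need from the rounding. Its proof is in Appendix~\ref{app:walk}.

\begin{lemma}\label{lem:walk}
For every arrival $t$, the following hold.
\begin{enumerate}[(a)]
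\item The probability that $t$ is proposed to $i$ lies between $(1-\delta)z_t$ and $(1+\delta)z_t$. Conditioned on any history before $t$, it is at most $2z_t$.
\item There is an event $\good_t$ of probability at least $1-\delta$ on which $|N(J)-z(J)|\le K$ for every interval $J\subseteq\bigcup_{s\in W(t)}W(s)$.
\end{enumerate}
\end{lemma}

We next record what these bounds imply for the three types.

\begin{lemma}\label{lem:basic}
For every arrival $t$, the following hold.
\begin{enumerate}[(a)]
\item On $\good_t$, if $s\in W(t)$ and $Y_s=c_i$, then $u_s\le M_s+K\le D+K$.
\item On $\good_t$, if a proposal is rejected at $s\in W(t)$, then $R(W(s))\le z(W(s))+A(W(s))+K-c_i$. Moreover, $R(W(t))\le D+K+1$ on $\good_t$.
\item If $t$ is light, then $\mu_t\ge(1-3\delta)z_t$ and $y_t\le c_i-D+1$. If $t$ is heavy, a proposal is rejected at $t$ with probability at most $2\varepsilon z_t$. In all cases, $z_t\le\frac43\mu_t$ and $\theta_t\ge0$.
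\item If $t$ is not light, then $y_t\ge c_i-4D$. If $t$ is critical, then $u_t\le D+K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:load} and Lemma~\ref{lem:walk}(b).

For (b), all units are busy after a rejection at $s$, so $R(W(s))=N(W(s))+A(W(s))-c_i$. This gives the first claim. Apply it to the last rejection $s$ in $W(t)$. Since $W(t)\cap[1,s]\subseteq W(s)$, the second claim follows from \eqref{eq:inv}.

For (c), Lemma~\ref{lem:walk}(a) bounds the probability of a rejection at $t$ by $2z_t\Pr[Y_t=c_i]$. The probability $\Pr[Y_t=c_i]$ is at most $\varepsilon$ for heavy $t$, and at most $\delta$ for light $t$ by (a). This gives the bounds on rejections and on $\mu_t$. For light $t$ we also have $y_t\le(1+\delta)(c_i-2D)+D\le c_i-D+1$. The payment is at most $(1-1/e)z_t$ for a proposal and $2h\mu_t$ for a grant, so it never exceeds $\mu_t$.

For (d), suppose $u_t\le2D$. On $\good_t$, part (b) gives $Y_t\ge(c_i-2D)-K-(D+K+1)$. Taking expectations yields $y_t\ge c_i-4D$. If $t$ is critical, then either $u_t<0$ or $\Pr[Y_t=c_i]>\varepsilon>\delta$. In the second case $Y_t=c_i$ for some outcome in $\good_t$, and (a) bounds the deterministic number $u_t$.
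\end{proof}

\begin{lemma}\label{lem:price}
Let $(i,t)\in E$. If $i$ is not critical at $t$, then $\lambda_t\ge p_i(z_t)$. If $i$ is critical, then $\lambda_t\ge\tau_i/2$.
\end{lemma}

\begin{proof}
If $t$ is granted, then $z_t=0$ and $\lambda_t$ is the largest critical bid, so both claims hold.

Otherwise the marginal bids are continuous and nonincreasing. By optimality, there is a level $\nu$ such that all allocated mass has marginal bid at least $\nu$, while $p_j(z_{jt})\le\nu$ for every non-critical neighbor $j$. Hence $\lambda_t\ge\nu$, which proves the first claim.

For the second, choose a non-critical neighbor $j$ with $p_j(0)>\tau_i$. We have $p_j(1)\ge p_j(0)/2$. This is trivial if $j$ is heavy. If $j$ is light, it holds because $b_j$ is concave, $b_j(c_j)=0$, and $c_j-y_{jt}\ge2$ by Lemma~\ref{lem:basic}(c). Thus $\lambda_t\ge\int_0^1p_j(v)\,dv\ge\tau_i/2$.
\end{proof}

We now fix $t$ and bound the payments made in $W(t)$. For $s\in W(t)$, split the expected load at $s$ into the parts from inside and outside this window:
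\[
y_s=n_s+o_s,\qquad n_s=\mu\big(W(t)\cap[1,s)\big),\qquad o_s=\mu\big(W(s)\setminus W(t)\big).
\]
The sequence $o_s$ is nonincreasing and $o_t=0$. Define the \emph{overlap}
\[
S=\frac1{c_i}\sum_{s\in W(t)}\mu_so_s.
\]
Call $s\in W(t)$ \emph{early} if $o_s\ge c_i/3$, and \emph{late} otherwise. The early arrivals form an initial segment $J_0$ of $W(t)$, and $t$ is late. Finally, let $H(y)=\int_0^yb(v)\,dv$. Direct calculation gives, for $0\le y\le c_i$,
\begin{equation}\label{eq:identity}
y-H(y)+c_i\,b(y)=\Big(1-\frac1e\Big)c_i,\qquad H(y)\le\frac{c_i}e,\qquad b(y)\le\frac{c_i-y}{c_i}.
\end{equation}

\begin{lemma}\label{lem:overlap}
The following statements hold.
\begin{enumerate}[(a)]
\item $\mu(J_0)\le3S$ and $z(J_0)\le4S$.
\item If $s$ is late and not light, then $o_s\le3S$, $z(W(s)\setminus W(t))\le4S$, and
\begin{equation}\label{eq:mass}
z\big([s,t)\big)\le u_s-u_t+4S.
\end{equation}
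\item $P(W(t))\le H(y_t^+)-0.3\,S+32D^2/c_i+6\delta c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition of $S$ and the bound $z\le\frac43\mu$.

For (b), Lemma~\ref{lem:basic}(d) gives $n_s\ge c_i-4D-c_i/3\ge c_i/3$. Since the sequence $o$ is nonincreasing, $S\ge n_so_s/c_i\ge o_s/3$. The second bound again follows from $z\le\frac43\mu$. Therefore $z(W(t)\cap[1,s))\ge c_i-u_s-4S$. Subtracting this from $z(W^-(t))=c_i-u_t$ gives \eqref{eq:mass}.

For (c), Lemma~\ref{lem:basic}(c) shows that every $s\in W(t)$ satisfies
\[
P_s\le\int_0^{\mu_s}b(n_s+o_s+v)\,dv+3\delta z_s+2h\mu_s\cdot\one\{s\text{ is not light}\}.
\]
On $[0,c_i]$ we have $b'\le-1/(ec_i)$. Hence the integrals sum to at most
\[
\sum_{s\in W(t)}\left(\int_0^{\mu_s}b(n_s+v)\,dv-\frac{\mu_so_s}{ec_i}\right)=H(y_t^+)-\frac Se.
\]
The terms $3\delta z_s$ sum to at most $6\delta c$ by \eqref{eq:inv}.

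It remains to bound the mass $\mu$ of arrivals that are not light. The early ones contribute at most $3S$. If $s$ is the first late one, then $n_s\ge c_i-4D-3S$, so the arrivals from $s$ to $t$ contribute at most $4D+3S$. The last terms thus sum to at most
\[
2h(4D+6S)\le\frac{32D^2}{c_i}+0.048\,S.
\]
The claim follows because $1/e-0.048>0.3$.
\end{proof}

The overlap thus yields a saving of $0.3S$. The next lemma is the main step. It shows that this saving covers the units that stay idle because of the cap on grants.

\begin{lemma}\label{lem:cap}
Suppose that $t$ is critical, and let $Z=(c_i-Y_t)\cdot\one\{M_t=D\}\cdot\one\{\good_t\}$. Then $\E[Z]\le0.3\,S$.
\end{lemma}

\begin{proof}
We work on $\good_t$ and count rejections as zero outside this event. Let $R=R(W^-(t))$. By \eqref{eq:load},
\begin{equation}\label{eq:Z}
Z\le(u_t+K+R-D)^+.
\end{equation}
By Lemma~\ref{lem:basic}(a), rejections occur only at heavy arrivals $s$ with $u_s\le D+K$. By Lemma~\ref{lem:basic}(c), such an arrival causes a rejection with probability at most $2\varepsilon z_s$. We distinguish two cases.

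\medskip
\noindent\textbf{Case I: $S\ge25K$.} Put $\Delta=D+K-u_t$, which is nonnegative by Lemma~\ref{lem:basic}(d). Let $s_0$ be the first late arrival with $u_{s_0}\le D+K$. It exists because $t$ is such an arrival. All rejections in $W^-(t)$ lie in the two intervals $J_0$ and $[s_0,t)$. By Lemma~\ref{lem:overlap}(a) and \eqref{eq:mass}, these intervals have total $z$-mass at most $\Delta+8S$. Hence
\[
0\le R\le\Delta+8S+2K,\qquad\E[R]\le2\varepsilon(\Delta+8S).
\]
On this range, convexity gives
\[
(R-\Delta)^+\le R\cdot\frac{8S+2K}{\Delta+8S+2K}.
\]
Since \eqref{eq:Z} implies $Z\le2K+(R-\Delta)^+$, we obtain
\[
\E[Z]\le2K+2\varepsilon(8S+2K)=2.04K+0.16S\le0.3S.
\]

\noindent\textbf{Case II: $S<25K$.} Let $s_1$ be the first late arrival that is not light, and let $s_2$ be the first late critical arrival. Then $s_1\le s_2\le t$. Put $F=M_{s_1}\le D$ and $u=u_{s_2}$.

Every grant counted by $F$ was accepted either before the window $W(t)$ or at an early arrival. Thus $\E[F]\le o_{s_1}+\mu(J_0)\le6S$. No grant is made to $i$ in $[s_1,s_2)$, so
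\begin{equation}\label{eq:F}
M_{s_2}\le F,\qquad A(W(s))\le F\quad\forall s\in[s_1,s_2).
\end{equation}

We first bound $u$. Since $s_2$ is critical, either $u<0$ or $\Pr[Y_{s_2}=c_i]>\varepsilon$. In the second case, Lemma~\ref{lem:basic}(a) and \eqref{eq:F} give $\Pr[F\ge u-K]\ge\varepsilon-\delta\ge\varepsilon/2$. By Markov's inequality, in either case
\begin{equation}\label{eq:u}
u\le K+12S/\varepsilon\le30001K.
\end{equation}

Late arrivals before $s_1$ are light. We may therefore write $R=R_0+R_1+R_2$, where the three terms count the rejections in $J_0$, in $[s_1,s_2)$ and in $[s_2,t)$. We bound them in turn.

For the first term, $\E[R_0]\le2\varepsilon z(J_0)\le0.08S$.

For the second, suppose $R_1>0$ and let $s$ be the last rejection in $[s_1,s_2)$. It is late and not light, so Lemma~\ref{lem:overlap}(b) gives
\[
z(W(s))\le z(W(s)\setminus W(t))+z(W^-(s_2))\le4S+c_i-u.
\]
By Lemma~\ref{lem:basic}(b) and \eqref{eq:F}, $R_1\le(F+K+4S-u)^+$. This bound also holds when $R_1=0$.

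For the third, \eqref{eq:mass} gives $R_2\le N([s_2,t))\le u-u_t+4S+K$.

Substitute the last two bounds in \eqref{eq:Z} and use $4S\le100K$. This yields
\[
Z\le R_0+\big(\max\{u,\,F+101K\}+102K-D\big)^+.
\]
By \eqref{eq:u} and $D=10^5K$, the positive part is zero when $F<D/2$. It is always at most $203K$. Hence
\[
\E[Z]\le0.08S+203K\cdot\frac{12S}{D}\le0.3S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dual variables are nonnegative by Lemma~\ref{lem:basic}(c). Fix $(i,t)\in E$. By Lemma~\ref{lem:overlap}(c),
\begin{equation}\label{eq:credit}
\sum_{s\in W(t)}\theta_s=y_t^+-P(W(t))\ \ge\ y_t^+-H(y_t^+)+0.3S-\frac{32D^2}{c_i}-6\delta c.
\end{equation}

\noindent\textbf{Case I: $t$ is not critical.} If $t$ is light, then $y_t^+\ge y_t+z_t-3\delta$, and Lemma~\ref{lem:price} gives $c_i\lambda_t\ge c_ib(y_t^+)-3\delta$. If $t$ is heavy, then $y_t^+\ge c_i-4D$, so $\lambda_t\ge h\ge b(y_t^+)$. In both cases, \eqref{eq:identity} and \eqref{eq:credit} imply
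\begin{equation}\label{eq:final}
c_i\lambda_t+\sum_{s\in W(t)}\theta_s\ \ge\ \Big(1-\frac1e\Big)c_i-\frac{33D^2}{c_i}.
\end{equation}

\noindent\textbf{Case II: $t$ is critical.} On $\good_t$, equation \eqref{eq:load} and Lemma~\ref{lem:basic}(b),(d) give
\[
c_i-Y_t\le u_t+K+R(W^-(t))\le2D+3K+1\le4D.
\]
Using Lemmas~\ref{lem:price} and~\ref{lem:cap},
\[
c_i-y_t\ \le\ 4D\Pr[Y_t<c_i,\ M_t<D]+\E[Z]+\delta c_i\ \le\ c_i\lambda_t+0.3S+\delta c_i.
\]
Combine this with \eqref{eq:credit}, and use $y_t^+\ge y_t$ and $H(y_t^+)\le c_i/e$. The terms $0.3S$ cancel, and \eqref{eq:final} follows again.

Thus \eqref{eq:dual} holds with $\rho=1-1/e-33D^2/c^2$. Since $D=O(\ln c)$, the proof is complete.
\end{proof}

\section{Reranking on Return and Reranking for Stochastic Usage}\label{sec:rerank}

We now turn to unit inventory. \citet{udwani} proposed two further reranking algorithms and left their guarantees open. Both give each resource a rank $y_i\in[0,1]$ and match an arrival to an available neighbor that maximizes $r_i(1-g(y_i))$, where $g(y)=e^{\beta(y-1)}$ and $\beta>0$. We show that neither improves on greedy.

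\emph{Reranking on Return} (RoR) starts with independent uniform ranks. It redraws the rank of a resource each time that resource comes back from a use.

\begin{proposition}
With unit inventory, equal rewards and a common deterministic duration, the competitive ratio of RoR is exactly $1/2$.
\end{proposition}

\begin{proof}
With equal rewards RoR is a greedy algorithm, so its ratio is at least $1/2$ \citep{gong}.

For the upper bound, take two resources and $n$ rounds, spaced so that both resources are free at the start of each round. A round has two arrivals less than one duration apart. The first has edges to both resources and the second only to resource 1. The offline optimum is $2n$.

RoR uses resource 1 in every round, so that resource always starts a round with a fresh rank. Call a round \emph{good} if resource 2 takes the first arrival. RoR makes two matches in a good round and one in any other round. Resource 2 keeps its rank $y$ until a good round occurs, and then draws a new one. The gaps between good rounds are therefore independent and identically distributed, with
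\[
\Pr[\text{gap}>k]=\E[y^k]=\frac1{k+1}.
\]
Their mean is infinite. By the elementary renewal theorem, the expected number of good rounds is $o(n)$, and RoR earns $n+o(n)$.
\end{proof}

\emph{Fluid Reranking} is designed for stochastic usage, where each use of $i$ lasts an independent time with distribution $F_i$. Consider a hypothetical unit of $i$ that accepts every adjacent arrival whenever it is free, and let $\eta_i(s)$ be the probability that this unit is free at $s$. The algorithm draws an independent uniform $\zeta_i(s)\in[0,1]$ for each edge $(i,s)$. At arrival $t$ it uses the rank
\[
y_i=\sum_{s\le t,\ (i,s)\in E}\big(1-F_i(a(t)-a(s))\big)\,\eta_i(s)\,\zeta_i(s).
\]
\citet{udwani} conjectured that this algorithm beats greedy in the vertex weighted model with stochastic usage. The conjecture is false, because averaging can remove nearly all randomness from the ranks.

\begin{proposition}
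For every $\beta>0$, the competitive ratio of Fluid Reranking is at most $1/2$. This holds even if all resources share one two-point usage distribution.
\end{proposition}

\begin{proof}
Fix $\gamma>0$ and choose $\alpha\in(0,1/2)$ such that
\[
(1+\gamma)\big(1-g(\tfrac12+\alpha)\big)>1-g(\tfrac12-\alpha).
\]
Take $n$ pairs of resources, with rewards $1+\gamma$ and $1$ in each pair. Fix $p\in(0,1)$ and an integer $k$ with $(1-p)^k\le p$. A use lasts time $1$ with probability $1-p$, and time $2k+10$ otherwise.

First, $k$ arrivals adjacent to all resources occur at times $2,4,\dots,2k$. Then, during $[2k+2,\,2k+2.5]$, each pair receives two arrivals of its own. The first is adjacent to both members and the second only to the member with the larger reward. An offline policy that ignores the first $k$ arrivals earns at least $2n$.

At the first arrival of a pair, the rank of each member is a weighted sum of independent uniforms. The weights are
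\[
p,\ p(1-p),\ \dots,\ p(1-p)^{k-1},\ (1-p)^k.
\]
They sum to one and are each at most $p$, so the rank has mean $1/2$ and variance at most $p/12$. By Chebyshev's inequality, both ranks lie within $\alpha$ of $1/2$ except with probability $p/(6\alpha^2)$. If they do, and both members are free, the algorithm picks the member with the larger reward and loses the second arrival.

The first $k$ arrivals yield at most $k$ matches and leave a busy member in at most $k$ pairs. The expected reward is therefore at most
\[
(1+\gamma)\Big(2k+n+\frac{np}{6\alpha^2}\Big).
\]
Let $n\to\infty$, then $p\to0$, and finally $\gamma\to0$.
\end{proof}

\section{Conclusion}

For reusable resources with unequal deterministic durations, randomization reduces the loss caused by finite inventory from $\Theta(1/c)$ to $O(\log^2c/c^2)$. The proof replaces the monotonicity behind Ranking with low-discrepancy rounding, and pays for the errors carried from one cycle of use to the next with the overlap between cycles. We also showed that Reranking on Return and Fluid Reranking do not beat greedy.

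Three questions remain. The first is whether the loss can be removed entirely, at some constant inventory or even at unit inventory. The second is whether a loss of $o(1/c)$ is possible for stochastic durations, which add noise that our rounding does not control. The third is whether the improvement can be obtained with constants that matter in practice.

\appendix
\section{Missing Proofs}\label{app:walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
The vectors $z_t$ are deterministic, so the pair drawn at an arrival is independent of the past. Call the arrival a \emph{failure} if $q\notin[0,1]$. Write the update as $w'=w+v-z_t$, where $v=\one_k$ if there is no failure and $v=q\one_i+(1-q)\one_j$ otherwise. In both cases,
\begin{equation}\label{eq:drift}
\E[v\mid w,i,j]=\frac{\one_i+\one_j}2-\frac{w_i-w_j}{2\ell}\,(\one_i-\one_j).
\end{equation}
By induction, $\E[w]=0$ at all times and $\E[v]=z_t$.

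\medskip
\noindent\emph{Exponential moments.} We claim that at all times
\begin{equation}\label{eq:mgf}
\E\big[e^{\xi\cdot w}\big]\le e^{2\ell\|\xi\|_2^2}\qquad\text{whenever }\|\xi\|_\infty\le\tfrac14.
\end{equation}
This holds initially. For the induction step, fix the pair $(i,j)$ and put
\[
\Delta=\xi_i-\xi_j,\qquad U=\frac{\xi_i+\xi_j}2-\xi\cdot z_t,\qquad\xi'=\xi-\frac{\Delta}{2\ell}(\one_i-\one_j).
\]
Given $w$ and the pair, $\xi\cdot v$ takes values in an interval of length $|\Delta|$. Hoeffding's lemma and \eqref{eq:drift} give
\[
\E\big[e^{\xi\cdot w'}\mid w,i,j\big]\le\exp\big(\xi'\cdot w+U+\Delta^2/8\big).
\]
The vector $\xi'$ moves two coordinates of $\xi$ toward each other. Thus $\|\xi'\|_\infty\le\frac14$ and $\|\xi'\|_2^2\le\|\xi\|_2^2-\Delta^2/(2\ell)$. Applying the induction hypothesis to $\xi'$ and averaging over the pair,
\[
\E\big[e^{\xi\cdot w'}\big]\le e^{2\ell\|\xi\|_2^2}\;\E\big[e^{U-7\Delta^2/8}\big].
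\]
Let $\sigma^2$ be the variance of $\xi_i$ when $i$ is drawn from $z_t$. Then $\E[U]=0$, $\E[U^2]=\sigma^2/2$ and $\E[\Delta^2]=2\sigma^2$. Since $|U|\le\frac12$ and $\Delta^2\le\frac14$, we have $e^U\le1+U+U^2$ and $e^{-7\Delta^2/8}\le1-\frac34\Delta^2$. Therefore
\[
\E\big[e^{U-7\Delta^2/8}\big]\le1+\frac{\sigma^2}2-\frac34e^{-1/2}\cdot2\sigma^2\le1,
\]
which proves \eqref{eq:mgf}.

Taking $\xi=\pm\frac14\one_i$ gives
\begin{equation}\label{eq:tail}
\Pr[|w_i|>\ell]\le2e^{-\ell/8}=2c^{-12}.
\end{equation}
For a fixed pair $i\ne j$, let $X=|w_i-w_j|$. A failure means $X>\ell$, and then $1\le X/\ell\le e^{(X-\ell)/8}$. Taking $\xi=\pm\frac18(\one_i-\one_j)$ gives
\begin{equation}\label{eq:fail}
\Pr[X>\ell]\le\E\Big[\frac X\ell\,\one\{X>\ell\}\Big]\le2e^{-\ell/16}=2c^{-6}.
\end{equation}

\noindent\emph{Part (a).} Now let $i$ be the fixed resource of the lemma. It belongs to the sampled pair with probability at most $2z_{it}$, whatever the history. This proves the conditional bound. The indicator of a proposal to $i$ equals $v_i$, except at a failure whose pair contains $i$. At such a failure the indicator is zero and $|v_i|\le X/\ell$. By \eqref{eq:fail} and $\E[v_i]=z_{it}$, the probability of a proposal differs from $z_{it}$ by at most $4c^{-6}z_{it}\le\delta z_{it}$.

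\medskip
\noindent\emph{Part (b).} Let $V=\bigcup_{s\in W(t)}W(s)$. This interval is the union of $W(t)$ and the window of the first arrival in $W(t)$. By \eqref{eq:inv}, $z(V)\le4c$. Choose as checkpoints the moment just before $V$, the end of $V$, and the first moment at which the $z$-mass accumulated in $V$ reaches each positive integer. There are at most $4c+2$ checkpoints, and the mass between consecutive ones is at most $2$.

Let $\good_t$ be the event that $|w_i|\le\ell$ at every checkpoint and that no failure in $V$ has $i$ in its pair. By \eqref{eq:tail} and \eqref{eq:fail}, its complement has probability at most
\[
(4c+2)\cdot2c^{-12}+8c\cdot2c^{-6}\le\delta.
\]
On $\good_t$, the change in $w_i$ over any interval $J\subseteq V$ equals $N(J)-z(J)$. In particular, $w_i$ drops by at most $2$ over any stretch between consecutive checkpoints. Comparing with the previous and the next checkpoint shows that $|w_i|\le\ell+2$ throughout $V$. Hence $|N(J)-z(J)|\le2\ell+4\le K$.
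\end{proof}

\end{document}
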